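# Prescribed torsion in the homology of étale equivalence relations, by gluing orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ala, Liao and Tikuisis realized $D\oplus E$ as the zeroth homology of a minimal étale equivalence relation on the Cantor set, for every non-cyclic simple dimension group $D$ and every subgroup $E\subseteq\mathbb Q/\mathbb Z$. They also computed the type semigroup. We give a short proof of their theorem, in which the relation is obtained by merging just two tail classes of a Bratteli diagram. Merging countably many pairs, the same proof allows $E$ to be any countable abelian group, and covers non-split extensions.

## 1. Introduction

Let $R$ be an étale equivalence relation on a Cantor set $X$. Its *type semigroup* $S(R)$ is the commutative monoid with a generator $\langle U\rangle$ for each clopen set $U\subseteq X$, and relations
$$\langle\emptyset\rangle=0,\qquad \langle U\sqcup V\rangle=\langle U\rangle+\langle V\rangle,\qquad \langle s(W)\rangle=\langle r(W)\rangle,$$
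where $W$ runs over the compact open bisections of $R$. The homology group $H_0(R)$ is the abelian group with the same presentation. Thus it is the enveloping group of $S(R)$, and its positive cone is the image of $S(R)$.

We give a new proof of the main theorem of [ALT].

**Theorem A** (Ala–Liao–Tikuisis). *Let $D$ be a non-cyclic simple dimension group and $E$ a subgroup of $\mathbb Q/\mathbb Z$. There is a minimal étale equivalence relation $R$ on a Cantor set, generated by tail equivalence on a Bratteli diagram and one partial homeomorphism, such that*
$$S(R)\cong\{(0,0)\}\cup\big((D_+\setminus\{0\})\times E\big).$$
*Consequently $H_0(R)\cong D\oplus E$, with this monoid as its positive cone.*

With no extra work, the proof gives the following.

**Theorem B.** *Let $D$ be a non-cyclic simple dimension group, $H$ a countable abelian group, and $\pi\colon H\to D$ a surjective homomorphism. Put $H_+=\{0\}\cup\pi^{-1}(D_+\setminus\{0\})$, and let $h\in H_+\setminus\{0\}$. There is a minimal étale equivalence relation $R$ on a Cantor set $X$ with*
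$$(S(R),\langle X\rangle)\cong(H_+,h),\qquad (H_0(R),H_0(R)_+)\cong(H,H_+).$$

### Previous work

The case $E=0$ is classical; see [P1]. Torsion in $H_0$ was found for tilings by Gähler, Hunton and Kellendonk [GHK], and for certain $\mathbb Z^2$-actions by Matui [Ma].

The only earlier proof of Theorem A that I know is that of [ALT]. It splits vertices in a Bratteli diagram and builds the partial homeomorphism from a recursive system of "recipes". When $|E|>2$, this homeomorphism moves a whole Cantor set of points out of their tail classes. Étaleness then rests on disjointness and symmetry conditions on the recipes.

Related realization theorems concern different objects. Putnam [P2] prescribes torsion-free K-theory for equivalence relations on the Cantor set. Deeley, Putnam and Strung [DPS] and Ivanov and Raad [IR] allow torsion in $K_0$, but do not require a Cantor unit space. Wehrung [W, Theorem 4.8.9] and Boldrini and Prasad [BP] realize monoids as type semigroups of actions that need not be free.

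### What is new

The new observation is that one exceptional point always suffices. Let $g$ be an infinitesimal element of a simple dimension group. We construct a partial homeomorphism that is locally given by tail equivalence except at one point, and that adds $g$ to the class of every clopen neighbourhood of that point. Adjoining it divides the homology by $\mathbb Zg$. Étaleness is easy, because the two merged tail classes are joined by a single bridge, and a loop that crosses the bridge must come back over it. Theorem A is the case
$$D\oplus E=(D\oplus\widetilde E)/\mathbb Z(0,1),$$
where $\widetilde E\subseteq\mathbb Q$ is the preimage of $E$.

This replaces Sections 4–7 of [ALT], and no result of that paper is used. To my knowledge Theorem B is also new.

The idea of enlarging tail equivalence by a partial homeomorphism comes from [ALT] (see also [P2]). The two introductory examples in [ALT], with $E=\mathbb Z/2$, already have a single exceptional point. The patching in Lemma 3 adapts an argument of Glasner and Weiss [GW, Proposition 2.6]. Merging orbits in order to remove infinitesimals is familiar from orbit equivalence theory [GPS, P1, MR].

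## 2. Bratteli diagrams

A *dimension group* is an inductive limit of a sequence of ordered groups $(\mathbb Z^k,\mathbb Z^k_+)$. It is *simple* if every nonzero positive element is an order unit. We write $a>0$ for $a\ge0$, $a\neq0$. We use two classical facts.

**(I)** [EHS] A countable partially ordered abelian group is a dimension group if and only if it is directed, is unperforated ($ka\ge0$ with $k\ge1$ implies $a\ge0$), and has interpolation (if $a_1,a_2\le b_1,b_2$, then $a_1,a_2\le c\le b_1,b_2$ for some $c$).

**(II)** A non-cyclic simple dimension group $G$ can be written as $\varinjlim(\mathbb Z^{L_n},M_n)$, with the sets $L_n$ finite and every entry of every matrix $M_n\colon\mathbb Z^{L_n}\to\mathbb Z^{L_{n+1}}$ at least $2$. This is the usual telescoping of a simple Bratteli diagram; see [P1, §2].

In such a presentation, a nonzero nonnegative vector represents an element $a>0$. Conversely, at all large levels, an element $a>0$ is represented by a vector whose entries are all at least $2$. Given $u>0$, we may therefore discard some initial levels and add a new one, so that $L_0$ is a single vertex whose basis vector represents $u$.

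Let $X$ be the space of infinite paths starting at $L_0$ in the diagram with vertex sets $L_n$ and edge multiplicities $M_n$. It is a Cantor set. Two paths are *tail equivalent* if they eventually agree. Each tail class is countable and dense.

If finite paths $\alpha,\beta$ from $L_0$ end at the same vertex, the map $\alpha z\mapsto\beta z$ between their cylinders is a *prefix replacement*. A *partial homeomorphism* is a homeomorphism between clopen subsets of $X$. Call it *regular at $x$* if it agrees near $x$ with a prefix replacement, and *regular* if it is regular at every point of its domain.

Regularity at the relevant points is preserved by inversion and composition. A map that is regular at $x$ keeps $x$ in its tail class. Since $x$ has only one prefix of each length, we also have:
$$\text{a map that is regular at $x$ and fixes $x$ is the identity near $x$.}\tag{1}$$

A clopen set $U$ is a union of level-$n$ cylinders for all large $n$. Let $c_n(U)\in\mathbb Z_+^{L_n}$ count these cylinders according to their terminal vertex. Since $c_{n+1}(U)=M_nc_n(U)$, these vectors define an element $[U]\in G_+$. This class is additive over disjoint unions, $[X]=u$, and $[U]>0$ when $U\ne\emptyset$.

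The next lemma is standard.

**Lemma 1.** *Let $U,V\subseteq X$ be clopen, let $x\in X$, and let $a>0$.*

*(a) $[U]=[V]$ if and only if there is a regular homeomorphism $U\to V$.*

*(b) If $x\in U$ and $a\le[U]$, there is a clopen set $U'$ with $x\in U'\subseteq U$ and $[U']=a$.*

*(c) Every sufficiently small clopen neighbourhood of $x$ has class at most $a$.*

*(d) Via $U\mapsto[U]$, the monoid $G_+$ is presented by the clopen sets, subject to $[\emptyset]=0$, additivity, and invariance under regular homeomorphisms.*

*Proof.* (a) If $[U]=[V]$, then $c_n(U)=c_n(V)$ for some $n$, and we match the cylinders by prefix replacements. Conversely, by compactness, a regular map on $U$ is a prefix replacement on each level-$n$ cylinder of $U$ once $n$ is large.

(b) At a large level, $a$ is represented by a vector $\xi\le c_n(U)$ with positive entries. For each vertex $v$, choose $\xi(v)$ of the cylinders in $U$ that end at $v$, making sure that the cylinder containing $x$ is chosen. Let $U'$ be their union.

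(c) At a level where $a$ has positive entries, $a$ dominates the class of every cylinder.

(d) The relations hold in $G_+$, so the presented monoid maps to $G_+=\varinjlim\mathbb Z_+^{L_n}$. Send the basis vector of $v\in L_n$ to any cylinder ending at $v$. This is independent of the choice by invariance, and compatible with $M_n$ by additivity. It defines the inverse map. ∎

## 3. Gluing orbits

**Proposition 2.** *Let $G$ be a non-cyclic simple dimension group, let $u>0$, and let $N\subseteq G$ be a subgroup such that*
$$a+g>0\quad\text{whenever } a>0 \text{ and } g\in N.\tag{2}$$
*Let $(g_i)_{i\in I}$ be a finite or countable family generating $N$, and let $q\colon G\to G/N$ be the quotient map. Then there is a minimal étale equivalence relation $R$ on the path space $X$ above, generated by tail equivalence and partial homeomorphisms $(\varphi_i)_{i\in I}$, such that*
$$(S(R),\langle X\rangle)\cong(q(G_+),q(u)).$$
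*In particular $H_0(R)\cong G/N$, with positive cone $q(G_+)$.*

The proof has three steps.

### Step 1. The partial homeomorphisms

**Lemma 3.** *Let $g\in N$ and let $x\ne y$ in $X$. There is a homeomorphism $\varphi\colon A\to B$ between disjoint clopen sets that sends $x$ to $y$, is regular at every other point, and satisfies, for clopen $U\subseteq A$,*
$$[\varphi(U)]=\begin{cases}[U]+g,&x\in U,\\ [U],&x\notin U.\end{cases}\tag{3}$$

*Proof.* Any clopen neighbourhoods $U$ of $x$ and $V$ of $y$ contain clopen neighbourhoods $U'$ of $x$ and $V'$ of $y$ with $[V']=[U']+g$. Indeed, $[V]-g>0$ by (2), so Lemma 1(c) gives $U'$ with $[U']\le[V]-g$. Then $0<[U']+g\le[V]$, again using (2), and Lemma 1(b) gives $V'$.

Repeating this, choose clopen neighbourhood bases
$$A=A_0\supseteq A_1\supseteq\cdots\ \text{ at }x,\qquad B=B_0\supseteq B_1\supseteq\cdots\ \text{ at }y,$$
with $A\cap B=\emptyset$ and $[B_n]=[A_n]+g$ for all $n$. Subtracting consecutive equations gives
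$$[A_n\setminus A_{n+1}]=[B_n\setminus B_{n+1}].$$
By Lemma 1(a), there are regular homeomorphisms $A_n\setminus A_{n+1}\to B_n\setminus B_{n+1}$. Together with $x\mapsto y$, they form a bijection $\varphi\colon A\to B$. Since $\varphi(A_n)=B_n$, the map $\varphi$ is continuous at $x$ and its inverse is continuous at $y$. So $\varphi$ is a homeomorphism.

If $x\notin U$, then (3) follows from Lemma 1(a). If $x\in U$, apply that case to $A\setminus U$ and subtract from $[B]=[A]+g$. ∎

There are uncountably many tail classes, so we can choose points $x_i,y_i$ $(i\in I)$ with **no two of the chosen points tail equivalent**. Let $\varphi_i$ be given by Lemma 3 for $(g_i,x_i,y_i)$.

Let $\mathcal P$ consist of all finite compositions, on their natural domains, of prefix replacements, identity maps of clopen sets, and the maps $\varphi_i^{\pm1}$. This is a countable family of partial homeomorphisms, closed under composition, inversion and restriction to clopen sets. Put
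$$R=\{(f(z),z): f\in\mathcal P,\ z\in\operatorname{dom}f\}.$$
This is the equivalence relation generated by tail equivalence and the $\varphi_i$. It is minimal because tail classes are dense.

### Step 2. The relation is étale

**Lemma 4.** *If $f\in\mathcal P$ fixes $z$, then $f$ is the identity near $z$.*

*Proof.* Write $f$ as a word in the generators and follow the point $z$ through the word. Call a step a *jump* if it applies some $\varphi_i$ at $x_i$ or some $\varphi_i^{-1}$ at $y_i$. Every other step is regular at the point where it is applied, so it preserves the tail class.

We induct on the number of jumps. If there are none, apply (1).

Otherwise, suppose that the first jump goes from $x_i$ to $y_i$; the opposite direction is symmetric. The point has now left the tail class of $z$, so there must be a second jump. This jump starts in the tail class of $y_i$, which contains no other chosen point. It is therefore $\varphi_i^{-1}$ applied at $y_i$.

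The composite $k$ of the steps between these two jumps is regular at $y_i$ and fixes $y_i$. By (1), $\varphi_i^{-1}k\varphi_i$ is the identity near $x_i$. Deleting this subword removes two jumps and does not change $f$ near $z$. ∎

If $f,f'\in\mathcal P$ agree at a point, then they agree near it, by Lemma 4 applied to $f^{-1}f'$. Hence the graphs $\Gamma_f=\{(f(z),z):z\in\operatorname{dom}f\}$ form a basis for a topology on $R$.

The two coordinate projections map $\Gamma_f$ homeomorphically onto the range and domain of $f$, so each $\Gamma_f$ is a compact open bisection. The topology is Hausdorff because the inclusion $R\to X\times X$ is continuous. The groupoid operations are continuous because $\Gamma_f\Gamma_{f'}=\Gamma_{ff'}$ and $\Gamma_f^{-1}=\Gamma_{f^{-1}}$. Thus $R$ is a second countable étale equivalence relation.

### Step 3. The type semigroup

A compact open bisection is a finite union of graphs $\Gamma_f$. By restricting domains, we can make the union disjoint. So, given additivity, the invariance relations defining $S(R)$ reduce to invariance under regular maps and under restrictions of the $\varphi_i$. By Lemma 1(d) and (3), we get $S(R)\cong G_+/{\sim}$, where $\sim$ is the monoid congruence generated by
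$$[U]\sim[U]+g_i\qquad(i\in I,\ U\text{ clopen},\ x_i\in U\subseteq\operatorname{dom}\varphi_i).\tag{4}$$

We claim that, for $a,b\in G_+$, we have $a\sim b$ if and only if $q(a)=q(b)$. The forward implication is clear from (4).

For the converse, let $a>0$ and $i\in I$. By Lemma 1(c), there is a set $U$ as in (4) with $[U]\le a$. Adding $a-[U]$ to (4) gives
$$a\sim a+g_i.$$
By (2), every element of the coset $a+N$ is strictly positive, so this relation holds at every element of the coset. Since the $g_i$ generate $N$, the whole coset lies in one $\sim$-class. This proves the converse when $a$ or $b$ is nonzero, and the case $a=b=0$ is trivial.

Hence $S(R)\cong q(G_+)$, with $\langle X\rangle\mapsto q(u)$. The enveloping group of this monoid is $q(G_+)-q(G_+)=G/N$. This proves Proposition 2. ∎

## 4. Proofs of the theorems

It remains to write the desired group as $G/N$. We use a standard way of ordering an extension.

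**Lemma 5.** *Let $D$ be a non-cyclic simple dimension group, $G$ a countable torsion-free abelian group, and $p\colon G\to D$ a surjective homomorphism. With the cone*
$$G_+=\{0\}\cup\{a\in G:p(a)>0\},\tag{5}$$
*$G$ is a non-cyclic simple dimension group.*

*Proof.* Clearly (5) defines a partial order, and $G$ is not cyclic.

If $a>0$ and $b\in G$, then $p(b)\le kp(a)$ for some $k\geq1$, so $b<(k+1)a$. Thus every $a>0$ is an order unit, and $G$ is directed.

Suppose $ka\ge0$ with $k\ge1$. If $ka=0$, then $a=0$. Otherwise $kp(a)>0$, so $p(a)>0$. Thus $G$ is unperforated.

Let $a_1,a_2\le b_1,b_2$. If some $a_i$ equals some $b_j$, that element interpolates. Otherwise $p(a_i)<p(b_j)$ for all $i,j$. Present $D$ as in (II). At a large level, $p(a_i)$ and $p(b_j)$ are represented by vectors $\xi_i$ and $\eta_j$ such that all entries of each $\eta_j-\xi_i$ are at least $2$. The vector $\max(\xi_1,\xi_2)+(1,\dots,1)$ then represents an element $d$ with $p(a_i)<d<p(b_j)$ for all $i,j$. Any preimage of $d$ interpolates.

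The lemma now follows from (I). ∎

**Proof of Theorem B.** Choose a surjective homomorphism $q\colon G\to H$ with $G$ a countable torsion-free abelian group, for example a free one. Order $G$ by Lemma 5, with $p=\pi q$. Then $q(G_+)=H_+$. The subgroup $N=\ker q$ lies in $\ker p$, so it satisfies (2). Apply Proposition 2, taking for $u$ any preimage of $h$. ∎

**Proof of Theorem A.** In the preceding proof take $H=D\oplus E$, with $\pi$ the projection onto $D$, and take $G=D\oplus\widetilde E$, where $\widetilde E\subseteq\mathbb Q$ is the preimage of $E$. Then $N$ is generated by the single element $(0,1)$. So Proposition 2 uses one partial homeomorphism, and merges exactly two tail classes. ∎

## 5. A remark on the Effros–Handelman–Shen theorem

The proofs are complete. We add that fact (I) is only a convenience for Theorem A, since a suitable $G$ can be written down directly. The following is a variant of the vertex splitting in [ALT].

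Write $\widetilde E=\bigcup_n r_n^{-1}\mathbb Z$ with $r_n\mid r_{n+1}$. Telescope the presentation (II) of $D$ so that the entries of $M_n$ are at least $3r_{n+1}$, and choose $w_n\in L_n$. Give $G_n=\mathbb Z^{L_n}\oplus r_n^{-1}\mathbb Z$ the cone
$$\{(\xi,t):\ \xi\ge0,\ \ 0\le r_nt\le\xi(w_n)\}.$$
This cone is generated by a basis of $G_n$, namely the elements $(e_v,0)$ for $v\in L_n$ together with $(e_{w_n},1/r_n)$. Let $\sigma(\xi)$ be the sum of the entries of $\xi$. The maps
$$G_n\to G_{n+1},\qquad(\xi,t)\mapsto(M_n\xi,\ t+\sigma(\xi))$$
send these basis elements into the next cone. So their limit $G$ is a dimension group, and the first coordinate gives a surjection $p\colon G\to D$.

The cone of $G$ is (5). Clearly $a>0$ implies $p(a)>0$. Conversely, suppose $p(a)>0$, and let $(\xi_n,t_n)_{n\ge m}$ be successive representatives of $a$, with $\xi_m$ nonnegative and nonzero. The positive integers $s_n=\sigma(\xi_n)$ at least double at each step, and $t_{n+1}=t_m+s_m+\dots+s_n$. Once $s_n\ge|t_m|$, we get
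$$0\le r_{n+1}t_{n+1}\le3r_{n+1}s_n\le\xi_{n+1}(w_{n+1}),$$
so $a>0$. As in Lemma 5, it follows that $G$ is simple and non-cyclic.

The connecting maps fix $(0,1)$, which generates a subgroup $N\subseteq\ker p$. Since $\sigma$ takes integer values, $G/N=D\oplus E$. Proposition 2 again gives Theorem A.
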